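\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[teo]{Question}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Singular value gaps and higher rank hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich--Leeb--Porti and Bochi--Potrie--Sambarino showed that a finitely generated group is word-hyperbolic if it has a linear representation with an exponential gap between two consecutive singular values. We extend this to gaps spread over $k$ indices, for every $k$. The group then has slim $(k+1)$-simplices, which is the rank $k$ form of hyperbolicity of Kleiner--Lang. For undistorted representations a polynomial gap is enough. If an undistorted representation has a gap that tends to infinity, at no prescribed rate, we show that the group has no quasi-flat of dimension $k+1$, and that its $(k+1)$-simplices are slim provided it is combable.
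\end{abstract}

\maketitle

\section{Introduction}

This paper relates two subjects:
\begin{enumerate}
\item gaps between the singular values of a linear representation;
\item the large-scale geometry of groups of higher rank.
\end{enumerate}
The link is that a gap spread over $k$ indices makes the group behave hyperbolically in dimension $k$.

\medskip

Let $\Gamma$ be a finitely generated group. A representation $\rho\colon\Gamma\to\GL(d,\R)$ is \emph{$p$-dominated} if the ratio $\sigma_{p+1}/\sigma_p$ of singular values of $\rho(\gamma)$ is exponentially small in the word length $|\gamma|$. By \cite[Theorem~1.4]{KLP} and \cite[Theorem~3.2]{BPS}, this forces $\Gamma$ to be word-hyperbolic, and $\rho$ is then Anosov. Later work replaced singular values by eigenvalues \cite{KP} and obtained information on $\Gamma$ from the gap summation property of \cite{GGKW}; see \cite{Ts}. These results ask for a gap at a fixed index. They do not apply to a group such as $\Z^2\subset\SL(3,\R)$, in which the position of the gap depends on the element.

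\medskip

Kleiner and Lang \cite{KL} found a form of hyperbolicity suited to rank $k$, in which slim triangles become slim $(k+1)$-simplices. They proved it for spaces of asymptotic rank at most $k$ that satisfy coning inequalities; see also \cite{We,GL}, and \cite{IR} for convex projective geometry. Applied to the symmetric space of $\SL(d,\R)$, their theorem shows that an exponential gap between $\sigma_1$ and $\sigma_d$ makes $d$-simplices slim.

\medskip

We show that these are the cases $k=1$ and $k=d-1$ of one theorem. We know of no earlier result of this kind for $1<k<d-1$. For a set $\theta\subset\{1,\dots,d-1\}$ with $k$ elements, put
\begin{equation}\label{e.kappa}
\kappa_\theta(g)\coloneqq\prod_{p\in\theta}\frac{\sigma_{p+1}(g)}{\sigma_p(g)},
\qquad
\bar\kappa(t)\coloneqq\sup_{|\gamma|\ge t}\kappa_\theta(\rho(\gamma)),
\end{equation}
with $\sup\emptyset=0$. For consecutive indices, $\kappa_\theta$ is a ratio $\sigma_{p+k}/\sigma_p$. The paper is organized as follows.

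Section~\ref{s.forms} introduces exact $k$-forms on a symmetric space whose size is bounded by $\kappa_\theta$, and a formula that shows their integrals to be non-zero.

In Section~\ref{s.slim} we prove that \emph{if $\bar\kappa$ decays exponentially, then $\Gamma$ has slim $(k+1)$-simplices}. As in \cite{KLP,BPS}, nothing is assumed about $\Gamma$ beyond finite generation. If $\rho$ is undistorted, it is enough that
$$
\sum_n n^{k-1}\bar\kappa(n)<\infty;
$$
see Theorem~\ref{t.slim}. The dimension $k+1$ is optimal for every $d$ and $\theta$. We also construct a limit map for $k$-dimensional quasi-flats.

In Section~\ref{s.div} we remove the rate. \emph{If $\rho$ is undistorted and $\bar\kappa\to0$, then $\Gamma$ has no quasi-flat of dimension $k+1$; if moreover $\Gamma$ is combable, it has slim $(k+1)$-simplices}. This is Theorem~\ref{t.div}. We have not been able to dispense with the rate and with combability at the same time; see Question~\ref{q.main}.

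Section~\ref{s.general} treats semi-simple Lie groups. Three technical lemmas are proved in the appendix.

\medskip

The idea of deriving a uniform statement from Oseledets' theorem comes from Bochi and Gourmelon \cite{BG}. Our summability condition is a $k$-dimensional version of the one in \cite{GGKW}. Lemma~\ref{l.mixed} adapts the classical expression of mixed volumes through moment maps; see \cite{Gr}.

\section{Gaps and differential forms}\label{s.forms}

We use two standard facts about Lipschitz functions. Stokes' formula holds for forms $\dd u_1\wedge\dots\wedge\dd u_k$. The integral of such a form over a bounded set is continuous under uniform convergence of the $u_i$ with bounded Lipschitz constants. The letters $c$, $C$ denote positive constants that may change from line to line.

\subsection{The symmetric space}

Let $X_d$ be the space of positive definite symmetric $d\times d$ matrices of determinant $1$, with base point $o=\mathrm{Id}$. The group $G_d$ of matrices of determinant $\pm1$ acts on it by $g\cdot x=gxg^{\mathsf t}$. We use the invariant Riemannian metric given at $o$ by the Hilbert--Schmidt norm. For $x=g\cdot o$ and $y=h\cdot o$, write $\sigma_j(x,y)\coloneqq\sigma_j(g^{-1}h)$. The functions $\log\sigma_j(x,y)$ are Lipschitz, and
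\begin{equation}\label{e.trace}
c\,\dist(o,x)\le\log\tr x\le\dist(o,x)+\log d.
\end{equation}

Fix $k\ge1$ and $d_1,\dots,d_k\ge2$, and put
$$
X\coloneqq\prod_{i=1}^k X_{d_i},\qquad G\coloneqq\prod_{i=1}^k G_{d_i},\qquad
\kappa(x,y)\coloneqq\prod_{i=1}^k\frac{\sigma_2(x_i,y_i)}{\sigma_1(x_i,y_i)}.
$$
Let $\Lambda\ge1$, and let $\eta\colon\R\to[0,\infty)$ be a continuous non-increasing function that tends to $0$ at $+\infty$. A subset of $X$ is \emph{admissible} (for $\Lambda$ and $\eta$) if any two of its points $x,y$ satisfy
\begin{equation}\label{e.adm}
\dist(x_i,y_i)\ge\Lambda^{-1}\dist(x,y)-\Lambda\ \text{ for all $i$},\qquad
\kappa(x,y)\le\eta(\dist(x,y)).
\end{equation}
Admissibility is preserved by $G$.

\subsection{A family of exact forms}

Let $\cD_i$ be the compact convex set of positive semidefinite $d_i\times d_i$ matrices of trace $1$. Define
$$
\beta_i\colon X\to\cD_i,\qquad\beta_i(x)\coloneqq x_i/\tr x_i.
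$$
This map is equivariant for the action $y\mapsto g_iyg_i^{\mathsf t}/\tr(g_iyg_i^{\mathsf t})$ of $G$ on $\cD_i$. By Lemma~\ref{l.deriv},
\begin{equation}\label{e.deriv}
\|D\beta_i(x)\|\le C\,\frac{\sigma_2(o,x_i)}{\sigma_1(o,x_i)}.
\end{equation}

A \emph{test function} is a tuple $\varphi=(\varphi_1,\dots,\varphi_k)$, where $\varphi_i$ is smooth in a neighborhood of $\cD_i$. Let $\|\varphi\|$ be the product of the Lipschitz constants of the $\varphi_i|_{\cD_i}$. We associate to $\varphi$ the exact form
$$
\omega_\varphi\coloneqq\dd(\varphi_1\circ\beta_1)\wedge\dots\wedge\dd(\varphi_k\circ\beta_k).
$$
Then $g^*\omega_\varphi=\omega_{\varphi\circ g}$ for $g\in G$, and \eqref{e.deriv} gives
\begin{equation}\label{e.small}
|\omega_\varphi(x)|\le C\,\|\varphi\|\,\kappa(o,x).
\end{equation}
This bound does not depend on which factor has the gap at $x$.

\subsection{Lipschitz maps and their Lyapunov functionals}\label{ss.lyap}

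Let $\cL_n$ be the set of $\Lambda$-Lipschitz maps $F\colon\R^n\to X$ with $F(0)=o$ and admissible image. It is compact and metrizable for locally uniform convergence.

For $x\in X$, let $b(x)\in G$ be the unique tuple of upper triangular matrices with positive diagonal such that $b(x)\cdot o=x$. The formula
$$
(T^mF)(v)\coloneqq b(F(m))^{-1}\cdot F(m+v)
$$
defines a continuous action of $\Z^n$ on $\cL_n$. The matrices $A_i(m,F)\coloneqq b(F(m))_i^{\mathsf t}$ form a continuous linear cocycle:
$$
A_i(m+m',F)=A_i(m',T^mF)\,A_i(m,F),\qquad
\|A_i(m,F)w\|^2=\langle F_i(m)w,w\rangle.
$$

Let $\mu$ be an ergodic invariant probability measure on $\cL_n$. We apply Oseledets' theorem for $\Z^n$-actions \cite[Theorem~2.4]{BRH} to each $A_i$. It provides linear forms $\chi_{i,a}$ on $\R^n$, an invariant set of full measure of \emph{regular} maps $F$, and measurable $A_i$-invariant splittings $\R^{d_i}=\bigoplus_aE_{i,a}(F)$ over this set, such that
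$$
\log\|A_i(m,F)w\|^2=\chi_{i,a}(m)+o(|m|)\qquad\text{for all }w\in E_{i,a}(F)\smallsetminus\{0\}.
$$

Let $\pi_{i,a}(F)$ be the orthogonal projection onto $E_{i,a}(F)$, and put
$$
\ell_{i,a}(F,v)\coloneqq\log\tr\big(F_i(v)\,\pi_{i,a}(F)\big).
$$
This is a $\Lambda$-Lipschitz function of $v\in\R^n$, and it equals $\chi_{i,a}(v)+o(|v|)$. For $m\in\Z^n$, the number $e^{\ell_{i,a}(F,m)}$ is the squared Hilbert--Schmidt norm of $A_i(m,F)|_{E_{i,a}(F)}$. Therefore
\begin{equation}\label{e.subadd}
\ell_{i,a}(F,m+m')\le\ell_{i,a}(F,m)+\ell_{i,a}(T^mF,m')\qquad(m,m'\in\Z^n).
\end{equation}

The matrix $\sum_a\pi_{i,a}(F)$ is positive definite. Hence
\begin{equation}\label{e.test}
\varphi_{i,a}(y)\coloneqq\frac{\tr(y\,\pi_{i,a}(F))}{\sum_b\tr(y\,\pi_{i,b}(F))}
\end{equation}
is smooth near $\cD_i$. For the same reason,
$$
\log\tr F_i(v)=h_i(v)+o(|v|),\qquad\text{where } h_i\coloneqq\max_a\chi_{i,a}.
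$$
In particular $h_i\ge0$. By \eqref{e.trace} and \eqref{e.adm}, there are two possibilities.
\begin{itemize}
\item Some $h_i$ vanishes at a unit vector $u$. Then $\dist(o,F(tu))=o(t)$ as $t\to+\infty$, for every regular $F$. We call $\mu$ \emph{degenerate}.
\item Every $h_i$ is positive away from $0$. Then there is $c_0>0$ such that $\dist(o,F(v))-c_0|v|$ is bounded below, for every regular $F$. Moreover, for each $i$ the differences $\chi_{i,a}-\chi_{i,b}$ span $(\R^n)^*$. Indeed, if they all vanished at some $v\ne0$, we would have $h_i(-v)=-h_i(v)$.
\end{itemize}

\subsection{A mixed volume formula}

\begin{lem}\label{l.mixed}
For $i=1,\dots,k$, let $(\chi_{i,a})_a$ be a finite family of linear forms on $\R^k$ whose differences span $(\R^k)^*$. Let $\ell_{i,a}\colon\R^k\to\R$ be Lipschitz functions with $\ell_{i,a}(v)=\chi_{i,a}(v)+o(|v|)$. Put
$$
p_{i,a}\coloneqq\frac{e^{\ell_{i,a}}}{\sum_be^{\ell_{i,b}}},\qquad
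\Theta\coloneqq\sum_{a_1,\dots,a_k}\det(\chi_{1,a_1},\dots,\chi_{k,a_k})\,\dd p_{1,a_1}\wedge\dots\wedge\dd p_{k,a_k}.
$$
Then $\Theta$ is integrable, and $V\coloneqq\int_{\R^k}\Theta$ is a positive number that depends only on the forms $\chi_{i,a}$.
\end{lem}

\begin{proof}
Since $\sum_ap_{i,a}=1$, we have
$$
\sum_a\chi_{i,a}\,\dd p_{i,a}=\frac12\sum_{a,b}(\chi_{i,a}-\chi_{i,b})(p_{i,b}\,\dd p_{i,a}-p_{i,a}\,\dd p_{i,b}).
$$
Given $\mathbf a=(a_i)$ and $\mathbf b=(b_i)$, write $\delta_i\coloneqq\chi_{i,a_i}-\chi_{i,b_i}$ and $\Phi_i\coloneqq\ell_{i,a_i}-\ell_{i,b_i}$. Then
\begin{equation}\label{e.Theta}
\Theta=2^{-k}\sum_{\mathbf a,\mathbf b}\det(\delta_1,\dots,\delta_k)\;\alpha_1\wedge\dots\wedge\alpha_k,
\end{equation}
where
\begin{equation}\label{e.alpha}
\alpha_i\coloneqq p_{i,b_i}\,\dd p_{i,a_i}-p_{i,a_i}\,\dd p_{i,b_i}=p_{i,a_i}\,p_{i,b_i}\,\dd\Phi_i,
\qquad p_{i,a_i}\,p_{i,b_i}\le e^{-|\Phi_i|}.
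\end{equation}
If $\det(\delta_1,\dots,\delta_k)\ne0$, then $\sum_i|\Phi_i(v)|\ge c|v|$ for large $v$. So $\Theta$ decays exponentially.

Now define $\Theta$ on $\R^k\times[0,1]$ by the same formula, using the functions $t\ell_{i,a}+(1-t)\chi_{i,a}$. Their derivatives are $O(1+|v|)$, so this exact form also decays exponentially, uniformly in $t$. Stokes' formula on $B_R\times[0,1]$, with $R\to\infty$, shows that the integral over $\R^k$ is the same for $t=1$ and $t=0$.

For $t=0$ we have $\dd\Phi_i=\delta_i$, so
$$
\Theta=2^{-k}\sum_{\mathbf a,\mathbf b}\det(\delta_1,\dots,\delta_k)^2\prod_ip_{i,a_i}\,p_{i,b_i}\;\dd v.
$$
By the spanning hypothesis, we can choose each $\delta_i$ outside the span of the previous ones. So the density is positive.
\end{proof}

\section{Domination implies higher rank hyperbolicity}\label{s.slim}

\subsection{The slimness theorem}

Fix a word metric on $\Gamma$. A map $f$ is an \emph{$(L,A)$-quasi-isometric embedding} if
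$$
L^{-1}\dist(u,v)-A\le\dist(f(u),f(v))\le L\dist(u,v)+A.
$$
Following \cite{KL}, we say that $\Gamma$ has \emph{slim $(k+1)$-simplices} if for all $L,A$ there is $D$ with the following property. Let $\Delta$ be any Euclidean $(k+1)$-simplex, and let $f\colon\partial\Delta\to\Gamma$ be an $(L,A)$-quasi-isometric embedding on each facet. Then the image of each facet lies in the $D$-neighborhood of the union of the images of the others. For $k=1$ this is word-hyperbolicity.

Let $\rho\colon\Gamma\to\GL(d,\R)$ be a representation, and recall \eqref{e.kappa}. We say that $\rho$ is:
\begin{itemize}
\item \emph{undistorted} if $\log(\sigma_1/\sigma_d)(\rho(\gamma))\ge c|\gamma|-C$ for all $\gamma$;
\item \emph{$\theta$-dominated} if $\bar\kappa(t)\le Ce^{-ct}$ for all $t$.
\end{itemize}
Since $\sigma_d/\sigma_1\le\kappa_\theta$, a $\theta$-dominated representation is undistorted.

\begin{teo}\label{t.slim}
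Let $\Gamma$ be a finitely generated group and let $\theta\subset\{1,\dots,d-1\}$ have $k\ge1$ elements. Suppose that $\rho\colon\Gamma\to\GL(d,\R)$ is $\theta$-dominated or, more generally, that it is undistorted and
\begin{equation}\label{e.sum}
\sum_{n\ge1}n^{k-1}\,\bar\kappa(n)<\infty.
\end{equation}
Then $\Gamma$ has slim $(k+1)$-simplices.
\end{teo}

For $k=1$ and exponential decay, this is \cite[Theorem~3.2]{BPS}, with a different proof.

\begin{obs}[The dimension is optimal]
Consider traceless diagonal matrices, with entries $t_1,\dots,t_d$. For each permutation $w$, the equations $t_{w(p)}=t_{w(p+1)}$, $p\in\theta$, define a subspace of codimension $k$. A generic $k$-dimensional subspace meets all of these trivially. Exponentiating a lattice in it gives a $\theta$-dominated representation of $\Z^k$, and the $k$-simplices of $\Z^k$ are not slim.
\end{obs}

\begin{obs}[The hypotheses]\label{r.hyp}
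Condition \eqref{e.sum} alone is not enough. A unipotent subgroup $\Z^m\subset\mathrm{SO}(m+1,1)$ has $\sigma_2/\sigma_1\asymp|\gamma|^{-2}$, for any $m$.

The second hypothesis of the theorem is strictly weaker than the first. If $J$ is a unipotent Jordan block of size $k+1$ and $\theta=\{1,\dots,k\}$, then $n\mapsto\mathrm{diag}(e^n,e^{-n})\otimes J^n$ is undistorted and has $\bar\kappa(t)\asymp t^{-2k}$.
\end{obs}

\subsection{Reduction to maps into $X$}\label{ss.reduction}

Rescaling, we may assume that $|\det\rho|=1$. Write $\theta=\{p_1,\dots,p_k\}$, and let $\rho_i$ be the $p_i$-th exterior power of $\rho$. Then $\sigma_2/\sigma_1$ for $\rho_i$ equals $\sigma_{p_i+1}/\sigma_{p_i}$ for $\rho$. The function $p\mapsto\log(\sigma_1\cdots\sigma_p)$ is concave and vanishes at $0$ and $d$, so $\log\sigma_1(\rho_i(\gamma))\ge d^{-1}\log\sigma_1(\rho(\gamma))$.

Thus $\Gamma$ acts on $X$ through $(\rho_1,\dots,\rho_k)$. From now on we only use that
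\begin{equation}\label{e.tuple}
\text{each $\rho_i$ is undistorted, and }\ \kappa(o,\gamma\cdot o)\le\bar\kappa(|\gamma|)\ \text{ for all $\gamma$},
\end{equation}
where $\bar\kappa$ is non-increasing and tends to $0$.

Since $\log\kappa$ is Lipschitz, any bounded neighborhood of the orbit $\Gamma\cdot o$ is admissible for a suitable $\Lambda$, with $\eta(t)$ the mean of $C\bar\kappa(s/C-C)$ over $s\in[t-1,t]$. By Lemma~\ref{l.interp}, a coarsely Lipschitz map $f$ into $\Gamma$ has an \emph{interpolation}, that is, a Lipschitz map $F$ into $X$ at bounded distance from $u\mapsto f(u)\cdot o$. The constants depend only on those of $f$.

In the rest of this section we assume \eqref{e.sum}, so that $\int_0^\infty t^{k-1}\eta(t)\,\dd t<\infty$. Call a map $F$ from a subset of $\R^k$ to $X$ a \emph{sheet} if it is $\Lambda$-Lipschitz, has admissible image, and satisfies
$$
\dist(F(u),F(v))\ge\Lambda^{-1}|u-v|-\Lambda.
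$$
Interpolations of $(L,A)$-quasi-isometric embeddings are sheets, for $\Lambda$ and $\eta$ depending only on $\rho$, $L$ and $A$.

\subsection{Distant sheets}

\begin{lem}\label{l.far}
There is a function $\tau$, depending only on $X$, $\Lambda$ and $\eta$, which tends to $0$ at infinity and has the following property. Let $W\subset\R^k$ be measurable and let $F\colon W\to X$ be a sheet. Suppose that $F(W)\cup\{o\}$ is admissible and $\dist(o,F(W))\ge r$. Then
$$
\int_W|F^*\omega_\varphi|\le\|\varphi\|\,\tau(r)\qquad\text{for every test function $\varphi$.}
$$
\end{lem}

\begin{proof}
Choose $v_1\in W$ that minimizes $\dist(o,F(v_1))$ up to an error $1$. For $v\in W$,
$$
2\dist(o,F(v))+1\ge\dist(F(v_1),F(v))\ge\Lambda^{-1}|v-v_1|-\Lambda.
$$
By \eqref{e.small}, the integral is at most
$$
C\|\varphi\|\int_{\R^k}\eta\Big(\max\Big\{r,\tfrac12\big(\Lambda^{-1}|v|-\Lambda-1\big)\Big\}\Big)\,\dd v.
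$$
This last integral is finite, and it tends to $0$ with $1/r$ by dominated convergence.
\end{proof}

In particular, for a sheet $F\colon\R^k\to X$ we can define
$$
\xi_F(\varphi)\coloneqq\int_{\R^k}F^*\omega_\varphi.
$$
It satisfies $\xi_{g\cdot F}(\varphi)=\xi_F(\varphi\circ g)$, and it does not change when $F$ is precomposed with a translation.

\subsection{Non-vanishing}

Let $\cQ\subset\cL_k$ be the compact invariant set of sheets $F\colon\R^k\to X$ with $F(0)=o$.

\begin{prop}\label{p.nonzero}
There is $c_1>0$ such that, for every $F\in\cQ$, some test function satisfies $\|\varphi\|\le1$ and $|\xi_F(\varphi)|>c_1$.
\end{prop}

\begin{proof}
For fixed $\varphi$, the function $F\mapsto\xi_F(\varphi)$ is continuous on $\cQ$. Indeed, the integral over a ball is continuous, and the remainder is uniformly small by Lemma~\ref{l.far}. So $F\mapsto\sup_{\|\varphi\|\le1}|\xi_F(\varphi)|$ is lower semicontinuous. By compactness, it suffices to show that the set $Z\coloneqq\{F\in\cQ:\xi_F=0\}$ is empty.

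The set $Z$ is compact and $\Z^k$-invariant. If it is non-empty, it carries an ergodic measure $\mu$. Since $Z$ consists of sheets, $\mu$ is not degenerate. Take a regular $F\in Z$ and apply Lemma~\ref{l.mixed} to the functions $\ell_{i,a}(F,\cdot)$. In the notation of \eqref{e.test}, we have $p_{i,a}=\varphi_{i,a}\circ\beta_i\circ F$. Therefore
$$
0<V=\sum_{a_1,\dots,a_k}\det(\chi_{1,a_1},\dots,\chi_{k,a_k})\;\xi_F(\varphi_{1,a_1},\dots,\varphi_{k,a_k})=0,
$$
a contradiction.
\end{proof}

\begin{lem}\label{l.local}
There is $R_0$ with the following property. If $R\ge R_0$ and $F\colon B_R\to X$ is a sheet with $F(0)=o$, then some test function satisfies $\|\varphi\|\le1$ and $\big|\int_{B_R}F^*\omega_\varphi\big|>c_1$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $F_j\colon B_{R_j}\to X$ with $R_j\to\infty$. After extraction, they converge locally uniformly to some $F\in\cQ$. Let $\varphi$ be given by Proposition~\ref{p.nonzero} for $F$. By Lemma~\ref{l.far} and continuity of the integral over fixed balls, $\int_{B_{R_j}}F_j^*\omega_\varphi\to\xi_F(\varphi)$. This is a contradiction.
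\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.slim}]
Let $f\colon\partial\Delta\to\Gamma$ be an $(L,A)$-quasi-isometric embedding on each facet, and let $F$ be an interpolation of $f$. Then $F$ has admissible image and is a sheet on each facet. The constants $\Lambda$, $\eta$ do not depend on $\Delta$ or $f$.

Let $v_0$ be a point of a facet $W$, and let $r$ be the distance from $f(v_0)$ to the image of the other facets. We must bound $r$. The relative boundary of $W$ lies in the other facets. So $W$ contains the $k$-ball $B$ with center $v_0$ and radius $(r-A)/L$, and we may assume that this radius exceeds $R_0$.

Translate $F$ by an element of $G$ so that $F(v_0)=o$. By Lemma~\ref{l.local}, there is $\varphi$ with $\|\varphi\|\le1$ and $|\int_BF^*\omega_\varphi|>c_1$. On the other hand, $\int_{\partial\Delta}F^*\omega_\varphi=0$, because $\omega_\varphi$ is exact.

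The images of $W\smallsetminus B$ and of the other $k+1$ facets are at distance at least $cr-C$ from $o$. Lemma~\ref{l.far} then gives
$$
c_1<(k+2)\,\tau(cr-C).
$$
So $r$ is bounded in terms of $\rho$, $L$ and $A$.
\end{proof}

\subsection{The limit map}

A \emph{$k$-quasi-flat} is a quasi-isometric embedding $f\colon\R^k\to\Gamma$. Put $\xi(f)\coloneqq\xi_F$, where $F$ is an interpolation of $f$.

\begin{prop}
Under the hypotheses of Theorem~\ref{t.slim}, the functional $\xi(f)$ is non-zero and depends equivariantly on $f$. It is the same for two quasi-flats at bounded uniform distance. If $f$ and $f'$ are $(L,A)$-quasi-flats with $\xi(f)=\xi(f')$, then the Hausdorff distance between their images is bounded in terms of $\rho$, $L$ and $A$.
\end{prop}

\begin{proof}
Let $F$ and $F'$ be sheets at bounded distance. The geodesic homotopy between them is Lipschitz. By Stokes' formula and \eqref{e.small}, their integrals over $B_R$ differ by $O\big(R^{k-1}\eta(R/\Lambda-\Lambda)\big)$, which tends to $0$. So $\xi(f)$ is well defined and depends only on $f$ up to bounded distance. Equivariance was noted above, and $\xi(f)\ne0$ by Proposition~\ref{p.nonzero}.

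Suppose now that $\xi_F=\xi_{F'}$, where $F$ and $F'$ interpolate $f$ and $f'$. Given $v\in\R^k$, translate both maps by an element of $G$ that sends $F(v)$ to $o$. Proposition~\ref{p.nonzero} and Lemma~\ref{l.far} give
$$
c_1<\tau\big(\dist(F(v),F'(\R^k))\big).
$$
This bounds the distance, and the roles of $f$ and $f'$ are symmetric.
\end{proof}

For $k=1$ we have $\xi(f)(\varphi)=\varphi(y_+)-\varphi(y_-)$, where $y_\pm$ are the orthogonal projections onto the limit lines at the two ends of $f$. So $\xi$ extends the usual limit map.

\section{Gaps without a rate}\label{s.div}

\subsection{Divergent representations}

We say that $\rho$ is \emph{$\theta$-divergent} if $\bar\kappa(t)\to0$. We use the word \emph{combable} in the sense of \cite[\S3.6]{ECH}; automatic groups and $\mathrm{CAT}(0)$ groups are combable.

\begin{teo}\label{t.div}
Let $\Gamma$ be a finitely generated group and let $\theta$ have $k\ge1$ elements. Suppose that $\rho\colon\Gamma\to\GL(d,\R)$ is undistorted and $\theta$-divergent. Then:
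\begin{enumerate}
\item $\Gamma$ has no quasi-flat of dimension $k+1$;
\item if $\Gamma$ is combable, it has asymptotic rank at most $k$ and slim $(k+1)$-simplices.
\end{enumerate}
\end{teo}

The unipotent groups of Remark~\ref{r.hyp} show that $\rho$ must be assumed undistorted.

\begin{obs}
Here is a $\{1,2\}$-divergent representation that does not satisfy \eqref{e.sum}. Let $\Z^2$ be a lattice in the positive diagonal subgroup of $\SL(3,\R)$. Let $t$ be a linear form that is non-zero on the three lines where two diagonal entries agree. Put
$$
\rho(\gamma)\coloneqq\gamma\otimes\begin{pmatrix}1&t(\gamma)\\0&1\end{pmatrix}.
$$
If $e_1\ge e_2\ge e_3$ are the diagonal entries of $\gamma$ and $s$ is the norm of the second factor, then
$$
\frac{\sigma_1}{\sigma_3}(\rho(\gamma))=\min\Big\{\frac{e_1}{e_3},\ \max\Big\{s^2,\frac{e_1}{e_2}\Big\}\Big\}.
$$
So $\bar\kappa(n)\asymp n^{-2}$.
\end{obs}

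We keep the reduction \eqref{e.tuple}, but we now assume only that $\eta\to0$. The integrals $\xi_F$ may diverge. Instead of estimating them, we average over the base point.

\subsection{Invariant measures are degenerate}

\begin{prop}\label{p.degenerate}
Every ergodic invariant probability measure on $\cL_{k+1}$ is degenerate.
\end{prop}

\begin{proof}
Suppose that $\mu$ is not degenerate. Identify $\R^k$ with $\R^k\times\{0\}$. The restrictions of the forms $\chi_{i,a}$ to $\R^k$ satisfy the hypothesis of Lemma~\ref{l.mixed}; let $V>0$ be the resulting number.

Let $\mathcal P$ be the finite set of pairs $(\mathbf a,\mathbf b)$ for which $\delta\coloneqq(\chi_{i,a_i}-\chi_{i,b_i})_i$ is an invertible map $\R^k\to\R^k$. We use the $\ell^1$-norm on the target. Choose $\varepsilon>0$ such that $|\delta(v)|\ge4k\varepsilon|v|$ for all these $\delta$ and all $v\in\R^k$.

For $M$ large enough, the set $\cG$ of regular maps $F$ with the following three properties has positive measure:
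\begin{itemize}
\item[(a)] $\sum_a\pi_{i,a}(F)\ge M^{-1}\mathrm{Id}$ for all $i$;
\item[(b)] $\dist(o,F(y))\ge c_0|y|-M$ for all $y\in\R^{k+1}$;
\item[(c)] $\ell_{i,a}(F,m)\le\chi_{i,a}(m)+\varepsilon|m|+M$ for all $i$, $a$ and $m\in\Z^{k+1}$.
\end{itemize}
Let $R$ be a large integer. The constants below depend on $M$, but not on $R$ or $F$. For $(\mathbf a,\mathbf b)\in\mathcal P$ and $v\in\R^k$, put
$$
\Phi(F,v)\coloneqq\big(\ell_{i,a_i}(F,(v,R))-\ell_{i,b_i}(F,(v,R))\big)_i\in\R^k.
$$

\emph{Step 1: a lower bound from each base point.}
Let $F\in\cG$, and apply Lemma~\ref{l.mixed} to the functions $v\mapsto\ell_{i,a}(F,(v,R))$. By (a), the functions \eqref{e.test} have bounded Lipschitz constants. So \eqref{e.deriv} and the two expressions in \eqref{e.alpha} give
$$
|\alpha_i|\le C\,\frac{\sigma_2}{\sigma_1}\big(o,F_i(v,R)\big)
\qquad\text{and}\qquad
|\alpha_i|\le Ce^{-|\Phi_i(F,v)|}.
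$$
Take the geometric mean of these bounds and multiply over $i$. By (b) and admissibility, $\kappa(o,F(v,R))\le\eta(c_0R-M)$. Since $\Phi(F,\cdot)$ is uniformly Lipschitz, integrating \eqref{e.Theta} yields
\begin{equation}\label{e.step1}
V\le C\,\eta(c_0R-M)^{1/2}\sum_{\mathcal P}\ \sum_{m\in\Z^k}e^{-|\Phi(F,m)|/2}.
\end{equation}

\emph{Step 2: an upper bound from each end point.}
Fix a pair in $\mathcal P$ and a regular map $F$. Let $S$ be the set of $m\in\Z^k$ such that $T^{-m}F\in\cG$, and put $\Psi(m)\coloneqq\Phi(T^{-m}F,m)$. For $m,m'\in S$, \eqref{e.subadd} and (c) give
$$
\ell_{i,a}\big(T^{-m}F,(m,R)\big)\le\ell_{i,a}\big(T^{-m'}F,(m',R)\big)+\chi_{i,a}(m-m')+\varepsilon|m-m'|+M.
$$
The same inequality holds with $m$ and $m'$ exchanged. Hence
$$
|\Psi(m)-\Psi(m')-\delta(m-m')|\le2k\big(\varepsilon|m-m'|+M\big).
$$
By the choice of $\varepsilon$, we get $|\Psi(m)-\Psi(m')|\ge2k\varepsilon|m-m'|-2kM$. So at most $C(1+t)^k$ elements of $S$ satisfy $|\Psi(m)|\le t$, and
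\begin{equation}\label{e.step2}
\sum_{m\in\Z^k}\mathbf 1_{\cG}(T^{-m}F)\,e^{-|\Phi(T^{-m}F,m)|/2}\le C.
\end{equation}

\emph{Step 3: comparison.}
By invariance of $\mu$, the integral of the left side of \eqref{e.step2} equals $\int_{\cG}\sum_me^{-|\Phi(F,m)|/2}\,\dd\mu$. Integrating \eqref{e.step1} over $\cG$, we obtain
$$
\mu(\cG)\,V\le C\,\eta(c_0R-M)^{1/2}.
$$
This is false for large $R$.
\end{proof}

\subsection{Large cubes}

Put $n\coloneqq k+1$. For a compact set $Y\subset X$, let $\cH(Y)$ be the infimum of $\sum r_l^n$ over finite covers of $Y$ by open balls of radii $r_l$. For $s\ge1$ and $F\in\cL_n$, define
$$
w_s(F)\coloneqq s^{-n}\,\cH\big(F([0,s]^n)\big).
$$
These functions are uniformly bounded and upper semicontinuous.

\begin{lem}\label{l.thin}
For every invariant probability measure $\mu$ on $\cL_n$, we have $\int w_s\,\dd\mu\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
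By ergodic decomposition and dominated convergence, we may assume that $\mu$ is ergodic. By Proposition~\ref{p.degenerate}, there is a unit vector $u$ such that $\dist(o,F(tu))=o(t)$ almost surely.

Fix $\varepsilon\in(0,1)$. For large $s$, the cube $[0,s]^n$ is covered by at most $C\varepsilon^{-k}$ tubes. Each tube is the $\varepsilon s$-neighborhood of a segment $m+[0,Cs]u$ with $m\in\Z^n$.

By invariance of $\mu$, with probability tending to $1$ as $s\to\infty$, the map $F$ sends each of these segments into the ball of radius $\varepsilon s$ about $F(m)$. In that case each tube is sent into an open ball of radius $(\Lambda+2)\varepsilon s$, and $w_s(F)\le C\varepsilon^{-k}\varepsilon^{k+1}=C\varepsilon$.
\end{proof}

\begin{prop}\label{p.cubes}
There are no constants $L,A$, integers $r_j\to\infty$ and maps $f_j\colon[0,r_j]^n\to\Gamma$ such that, uniformly in $u$ and $v$,
$$
L^{-1}|u-v|-o(r_j)\le\dist(f_j(u),f_j(v))\le L|u-v|+A.
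$$
\end{prop}

\begin{proof}
Suppose that such maps exist. Let $K_j\coloneqq[0,r_j]^n$, and let $F_j$ be an interpolation of $f_j$. Extend $F_j$ to $\R^n$ by composing with the nearest point projection to $K_j$, and translate so that $F_j\in\cL_n$. On $K_j$ we have
$$
|u-v|\le C\dist(F_j(u),F_j(v))+\epsilon_j,\qquad\epsilon_j=o(r_j).
$$

Define $q\colon X\to\R^n$ by
$$
q^l(x)\coloneqq\inf_{v\in K_j}\big(v^l+C\dist(x,F_j(v))\big).
$$
Each coordinate $q^l$ is $C$-Lipschitz, and $v^l-\epsilon_j\le q^l(F_j(v))\le v^l$ on $K_j$. By the Poincar\'e--Miranda theorem, $q(F_j(K_j))$ contains $[0,r_j-\epsilon_j]^n$. Comparing volumes, $\cH(F_j(K_j))\ge c\,r_j^n$ for large $j$.

Let $\mu_j$ be the average of the Dirac masses at $T^mF_j$, for $m\in\Z^n\cap[0,r_j)^n$. After extraction, $\mu_j$ converges to an invariant probability measure $\mu$.

Fix an integer $s$. Let $m$ run over one residue class modulo $s$ in $\Z^n\cap[0,r_j)^n$. The cubes $m+[0,s]^n$ then cover $K_j$, except for a layer of width $s$ along its boundary. Averaging over the $s^n$ classes gives
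$$
c\,r_j^n\le\cH(F_j(K_j))\le r_j^n\int w_s\,\dd\mu_j+Cs\,r_j^{n-1}.
$$
Since $w_s$ is upper semicontinuous, $\int w_s\,\dd\mu\ge c$ for every $s$. This contradicts Lemma~\ref{l.thin}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.div}]
Part (1) follows by restricting a quasi-flat to large cubes and applying Proposition~\ref{p.cubes}.

For part (2), suppose that the asymptotic rank exceeds $k$. By definition \cite[\S1.2]{KL}, suitably rescaled subsets of $\Gamma$ converge in the Gromov--Hausdorff sense to the unit ball of an $n$-dimensional normed space. So there are $(L,\epsilon_j)$-quasi-isometric embeddings $[0,r_j]^n\to\Gamma$, with $r_j\to\infty$ and $\epsilon_j=o(r_j)$.

Restrict them to grids of integer mesh $s_j\ge\epsilon_j$, with $s_j=o(r_j)$. Shrinking the cubes slightly, we may assume that $s_j$ divides $r_j$. The restrictions are $(L+1)$-Lipschitz. Extend them by Lemma~\ref{l.comb}. The extensions are uniformly coarsely Lipschitz and lie within $O(s_j)$ of the original maps. This contradicts Proposition~\ref{p.cubes}, so the asymptotic rank is at most $k$.

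Finally, a combable group acts properly and cocompactly on a $k$-connected simplicial complex that satisfies coning inequalities up to dimension $k$ \cite[\S1.2]{KL}. Such a complex has slim $(k+1)$-simplices when its asymptotic rank is at most $k$ \cite[Theorem~1.1]{KL}. Asymptotic rank and slimness are both invariant under quasi-isometries.
\end{proof}

\subsection{A question}

The following statement would contain Theorems~\ref{t.slim} and~\ref{t.div}. We have not proved it.

\begin{question}\label{q.main}
Let $\theta$ have $k\ge2$ elements. Does every finitely generated group with an undistorted $\theta$-divergent representation have slim $(k+1)$-simplices?
\end{question}

The proof of Proposition~\ref{p.degenerate} fixes the constant $M$ before the distance $R$. This is possible because all the hyperplanes $\R^k\times\{R\}$ are described by one invariant measure. Two distant facets of a simplex that has no Lipschitz filling come with no such measure.

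\section{Representations into semi-simple Lie groups}\label{s.general}

Let $H$ be the identity component of a real-algebraic semi-simple linear group, with Cartan projection $a\colon H\to\mathfrak a^+$. For a set $\theta$ of $k$ simple restricted roots, put
$$
\kappa_\theta(h)\coloneqq\exp\Big(-\sum_{\alpha\in\theta}\alpha(a(h))\Big).
$$
Define $\bar\kappa$, $\theta$-domination and $\theta$-divergence as before. Call $\rho\colon\Gamma\to H$ undistorted if $\|a(\rho(\gamma))\|\ge c|\gamma|-C$.

\begin{teo}
If $\Gamma$ has a $\theta$-dominated representation into $H$, then it has slim $(k+1)$-simplices. If $H$ is simple, then Theorems~\ref{t.slim} and~\ref{t.div} hold in full for representations into $H$.
\end{teo}

\begin{proof}
For each $\alpha\in\theta$ there is a representation of $H$, due to Tits, with the following properties in a suitable inner product: $\log(\sigma_1/\sigma_2)=\alpha\circ a$, and $\log\sigma_1$ is a positive multiple of the fundamental weight of $\alpha$ evaluated on $a$. See \cite[\S8.4]{BPS} and \cite[\S3]{GGKW}. Let $\rho_1,\dots,\rho_k$ be the compositions of $\rho$ with these representations.

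If $H$ is simple, each fundamental weight is positive on $\mathfrak a^+\smallsetminus\{0\}$. So \eqref{e.tuple} holds whenever $\rho$ is undistorted, and the proofs above apply.

Now let $H$ be arbitrary and let $\rho$ be $\theta$-dominated. For each $\gamma$ there is an index $i$ with $(\sigma_1/\sigma_2)(\rho_i(\gamma))\ge ce^{c|\gamma|}$. The norm of $\rho_i(\gamma)$ is then exponentially large as well, since $\sigma_1^2\ge\sigma_1/\sigma_2$ in determinant $1$. Put
$$
\rho_i'\coloneqq\rho_i^{\otimes N}\oplus\rho_1\oplus\dots\oplus\rho_k.
$$
Each $\rho_i'$ is undistorted. If $N$ is large, then for $\gamma$ and $i$ as above, the norm of the first block of $\rho_i'(\gamma)$ exceeds the norms of the other blocks by an exponential factor. So $\rho_i'(\gamma)$ still has an exponential first gap. Hence $(\rho_1',\dots,\rho_k')$ satisfies \eqref{e.tuple} with exponential decay, and the proof of Theorem~\ref{t.slim} applies.
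\end{proof}

\appendix

\section{Auxiliary lemmas}

\begin{lem}\label{l.deriv}
The map $\beta(x)=x/\tr x$ on $X_d$ satisfies $\|D\beta(x)\|\le C\,\sigma_2(o,x)/\sigma_1(o,x)$.
\end{lem}

\begin{proof}
By orthogonal equivariance, we may assume that $x=g^2$, with $g=\mathrm{diag}(s_1,\dots,s_d)$ and $s_1\ge\dots\ge s_d>0$. A unit tangent vector at $x$ has the form $gSg$, where $S$ is symmetric of norm $1$. We have
$$
D\beta(x)Y=\frac{Y-\beta(x)\tr Y}{\tr x},
$$
which vanishes for $Y=x$. So we may replace $gSg$ by $Y=g(S-S_{11}\mathrm{Id})g$. The $(1,1)$ entry of $Y$ is zero, and its other entries are at most $2s_1s_2$ in absolute value. Since $\tr x\ge s_1^2$, the estimate follows.
\end{proof}

\begin{lem}\label{l.interp}
Let $Y$ be a convex subset of $\R^n$, or the boundary of a Euclidean $(n+1)$-simplex with its length metric. Let $f\colon Y\to\Gamma$ satisfy $\dist(f(u),f(v))\le L|u-v|+A$ on $Y$, respectively on each facet. Then there is a $C$-Lipschitz map $F\colon Y\to X$ with $\dist(F(u),f(u)\cdot o)\le C$ for all $u$. The constant $C$ depends only on $n$, $L$, $A$ and the action of $\Gamma$ on $X$.
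\end{lem}

\begin{proof}
Facets are convex, so any path in $Y$ can be shortened to one made of at most $n+2$ segments, each in a facet. Hence $\dist(f(u),f(v))\le L\dist_Y(u,v)+(n+2)A$ on all of $Y$.

Let $\mathcal N$ be a maximal $1$-separated subset of $Y$. Each facet is isometrically embedded in $Y$, so a ball of radius $3$ contains a bounded number of points of $\mathcal N$. Put $\psi_z(u)\coloneqq\max\{0,2-\dist_Y(u,z)\}$; then $\sum_{z\in\mathcal N}\psi_z\ge1$. Let $F_i(u)$ be the positive multiple with determinant $1$ of
$$
\sum_{z\in\mathcal N}\psi_z(u)\,\rho_i(f(z))\cdot o.
$$
This construction commutes with the action of $\Gamma$. So, to estimate $F$ on the unit ball about $u_0$, we may assume that $f(u_0)$ is the identity. The sum then has a bounded number of non-zero terms, whose matrices lie in a fixed finite set. This gives both bounds locally, and $Y$ is a length space.
\end{proof}

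\begin{lem}\label{l.comb}
Let $\Gamma$ be combable, and let $s\ge1$ and $r$ be integers with $s$ dividing $r$. Every $L$-Lipschitz map $s\Z^n\cap[0,r]^n\to\Gamma$ extends to a map $f\colon[0,r]^n\to\Gamma$ with $\dist(f(u),f(v))\le C|u-v|+C$. The constant $C$ does not depend on $s$ or $r$.
\end{lem}

\begin{proof}
A combing provides paths $\mathbf c_\gamma\colon\N\to\Gamma$ that start at the identity, equal $\gamma$ from time $C|\gamma|+C$ on, and satisfy
$$
\dist\big(\mathbf c_\gamma(t),\mathbf c_{\gamma'}(t')\big)\le C\big(\dist(\gamma,\gamma')+|t-t'|\big).
$$
We extend $f$ over the cells of the grid by induction on their dimension. Suppose that $f$ is defined and coarsely Lipschitz on the boundary of a cell with center $z$. Its image has diameter $O(s)$. Let $\gamma_0$ be one of its values. For $u$ in the boundary and $t\in[0,1]$, set
$$
f\big(z+t(u-z)\big)\coloneqq\gamma_0\,\mathbf c_{\gamma_0^{-1}f(u)}\big(\lfloor C's\max\{0,2t-1\}\rfloor\big).
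$$
Here $C'$ is chosen, independently of $s$, so that the right side equals $f(u)$ when $t=1$. The extension is coarsely Lipschitz on the cell, with constants independent of $s$. The induction has $n$ steps. A segment of length $1$ meets a bounded number of cells, so the final map is coarsely Lipschitz on the whole cube.
\end{proof}

\end{document}
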